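# Quantum entanglement in analogue Hawking radiation: up to which temperature is the final state non-separable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the dispersive wave equation the initial temperature above which the pairs emitted by an analogue black hole become separable. The flow is smooth and has a single horizon, but is otherwise general. At large dispersive scale $\Lambda$, the threshold either tends to a finite multiple of the Hawking temperature or grows like $\Lambda$, and we obtain the constant in both cases. The alternative is decided by the interference between the backscattering outside and inside the horizon. When this interference is sufficiently destructive, the noise of the spectator mode cancels, even for couplings of order one. An arbitrarily small deformation of the flow suffices to reach this regime. For weak couplings, we derive the scaling law found numerically by Busch and Parentani, and show that it involves one more variable.

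## I. Introduction

A sonic horizon emits correlated pairs whether the incoming fluctuations are thermal or quantum. Their entanglement is what shows that vacuum fluctuations took part. Since no fluid is in its ground state, one needs to know up to which initial temperature $T$ this entanglement survives. Two very different scales are available: the Hawking temperature $T_H=\kappa/2\pi$, and the energy set by the dispersive scale $\Lambda$.

The answer depends on a third, co-propagating mode, called the spectator. Its initial state is not redshifted, so it is highly populated when $T\gg T_H$. Busch and Parentani [1] described its couplings $A$ and $B$ to the Hawking pair by a phenomenological $S$-matrix. They found numerically that, for weak dispersion, the domain of non-separability depends on $T/\Lambda$, $A\sqrt{\Lambda/\kappa}$ and $B\sqrt{\Lambda/\kappa}$. They concluded that both couplings must be small. Coutant and Weinfurtner [2] reached a similar conclusion at low frequency, and proposed flows that suppress the couplings. Finite-temperature entanglement has also been computed for particular condensate [3–5] and optical [6] configurations.

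The closest antecedent of the mechanism found here is due to de Nova, Sols and Zapata [7]. They gave the criterion for a general $S$-matrix. They also observed numerically that, at the resonances of a double barrier, one anomalous amplitude is much smaller than the other and the threshold is high. To our knowledge, the behavior of the threshold for general flows at large $\Lambda$ has not been derived.

We obtain it here without any ansatz for the scattering, and go beyond these works in three respects. First, we prove a formula for the entanglement that holds uniformly from $T=0$ to temperatures of order $\Lambda$, for weak or strong couplings. Second, we show that flows fall into two classes, with thresholds of order $T_H$ and of order $\Lambda$. For Hawking pairs with couplings of order one, the parametrization of Ref. [1] excludes the second class. Third, we show how to reach that class, and give the optimal threshold for a given grey-body factor.

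Section II presents the system and its $S$-matrix. Section III determines the domains of non-separability. Appendix A shows that condensates obey our wave equation, and Appendix B proves the estimates on the $S$-matrix.

## II. The system

We set $\hbar=k_B=1$ and consider

$$
\Big[(\partial_t+\partial_x v)\,m\,(\partial_t+v\partial_x)-\partial_x\,mc^2\,\partial_x+\Lambda^{-2}\partial_x^2\,m\,\partial_x^2\Big]\hat\phi=0 .\tag{1}
$$

The dispersion relation is $\Omega^2=c^2k^2+k^4/\Lambda^2$, where $\Omega=\omega-vk$. For $m=c=1$, Eq. (1) is the equation of Unruh [8] used in Ref. [1]. For $m=1/\rho$, with $\rho$ the density, it is equivalent to the Bogoliubov–de Gennes equation, see Appendix A.

The profiles $v<0$, $c>0$ and $m>0$ are smooth, and constant for $|x|\ge L$. We write

$$
\lambda=c+v,\qquad \sigma=c-v,\qquad Z=mc,\qquad \gamma=Z'/2Z ,
$$

and call $Z$ the impedance. We assume that $\lambda$ vanishes only at $x=0$, where $\lambda'=\kappa>0$. The subscripts $L,H,R$ refer to the supersonic end, the horizon and the subsonic end. The *Hawking regime* is the limit $\Lambda\to\infty$ at fixed profiles. We put $\nu=\omega/\kappa$.

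Each frequency involves the Hawking mode, its partner and the spectator. With the names of Ref. [1], up to complex conjugations,

$$
\begin{pmatrix}\hat a^u_\omega\\ \hat a^{u\dagger}_{-\omega}\\ \hat a^v_\omega\end{pmatrix}
=S\begin{pmatrix}\hat a^{u,\rm in}_\omega\\ \hat a^{u,\rm in\dagger}_{-\omega}\\ \hat a^{v,\rm in}_\omega\end{pmatrix},\qquad
S=\begin{pmatrix}\alpha&\beta_+&A\\ \beta_-&\alpha_-&B\\ \tilde A&\tilde B&\alpha_v\end{pmatrix}.\tag{2}
$$

One has $S^\dagger\eta S=S\eta S^\dagger=\eta$ with $\eta={\rm diag}(1,-1,1)$. In particular,

$$
|\tilde A|^2-|A|^2=|\tilde B|^2-|B|^2=|\beta_-|^2-|\beta_+|^2 .\tag{3}
$$

### A. Initial state and criterion

As in Refs. [1,7], the incoming modes are thermal in the frame of the fluid. We describe them by $N_j=2n_j+1=\coth(|\Omega_j|/2T)$, for $j=1,2,v$. At bounded $\omega$, the dispersion relation gives $|\Omega_{1,2}|=\Omega_\Lambda+O(1)$, while the spectator has co-moving frequency $\Omega_v[1+O(\Lambda^{-2})]$. Here

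$$
\Omega_\Lambda=\Lambda|v_L|\sqrt{v_L^2-c_L^2},\qquad \Omega_v=\omega\,c_R/\sigma_R .\tag{4}
$$

The ratio $T/\Omega_\Lambda$ is the quantity $T^u_{\rm in}/\mu$ of Ref. [1].

Let $X$ consist of the first two rows of $S$ for $uu$ (Hawking) pairs, and of the last two rows for $uv$ pairs. The state of the pair is characterized by

$$
G=X\,{\rm diag}(N_1,N_2,N_v)\,X^\dagger .\tag{5}
$$

After local phase rotations, the partially transposed covariance matrix consists of two copies of $G$. Its symplectic eigenvalues are therefore the eigenvalues of $G$. Let $\zeta$ be the smaller one. The pair is non-separable if and only if $\zeta<1$ [9], and its logarithmic negativity is $\max(0,-\ln\zeta)$ [10].

The quantity studied in Ref. [1] is $\Delta=\det(G-1)/4$. It has the sign of $\zeta-1$, because the diagonal of $G-1$ is non-negative. Since $\zeta$ is non-decreasing in each $N_j$, the pair is non-separable exactly below a threshold temperature.

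### B. Two exact limits

The following two limits hold for any $S$, hence for any dispersion. We write them for $uu$ pairs.

When the incoming $u$ modes are in their vacuum, the expression of Refs. [1,7] reduces to

$$
\Delta=n_v|\beta_-|^2-(1+n_v)|\beta_+|^2 .
$$

The pair is then non-separable if and only if

$$
F\equiv|\beta_-|^2/|\beta_+|^2<1+1/n_v .\tag{6}
$$

Next take $N_1=N_2=N$ and $(A,B)\neq0$, and let $N_v\to\infty$. Then $\zeta=\min_{|\mathbf u|=1}\mathbf u^\dagger G\mathbf u$ increases to its value on the unit vector orthogonal to the third column of $X$. Since $S^{-1}=\eta S^\dagger\eta$ and $|\det S|=1$, the minors of $S$ obey $|B\alpha-A\beta_-|=|\tilde B|$ and $|B\beta_+-A\alpha_-|=|\tilde A|$. Hence

$$
\zeta\nearrow\frac NR,\qquad R\equiv\frac{|A|^2+|B|^2}{|\tilde A|^2+|\tilde B|^2}.\tag{7}
$$

This limit is finite because $B\hat a^u_\omega-A\hat a^{u\dagger}_{-\omega}$ does not contain the incoming spectator. By Eq. (3), $R-1$ and $1-F$ have the same sign. When $F<1$, no population of the spectator can make the pair separable as long as $N<R$.

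Ref. [1] imposes $|\beta_+/\beta_-|=(|\alpha_v|+|AB|)/(1+|B|^2)$. Since $|\alpha_v|^2+|A|^2=1+|B|^2$, the Cauchy–Schwarz inequality then gives $F\ge1$. We shall see that Eq. (1) obeys no such restriction.

### C. The scattering in the Hawking regime

Without dispersion, the counter- and co-propagating amplitudes obey

$$
a'=-\gamma e^{-i\omega\tau}b,\qquad b'=-\gamma e^{i\omega\tau}a,\qquad \tau'=\frac1\lambda+\frac1\sigma .\tag{8}
$$

We fix $\tau$ by requiring $\tau=\kappa^{-1}\ln|x|+o(1)$ on both sides of the horizon. Let $(p_\pm,q_\pm)$ be the value at $x=\pm L$ of the solution equal to $(1,0)$ at $x=0^\pm$. Then $|p_\pm|^2-|q_\pm|^2=1$. We define

$$
t=1/\bar p_+,\qquad r=q_+/\bar p_+,\qquad z=q_-/\bar p_- .\tag{9}
$$

Thus $r$ is the reflection amplitude outside the horizon, and $\Gamma=|t|^2=1-|r|^2$ is the grey-body factor. The amplitude $z$, with $|z|<1$, describes the mixing inside. At zero frequency,

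$$
r(0)=\frac{Z_H-Z_R}{Z_H+Z_R},\qquad z(0)=\frac{Z_H-Z_L}{Z_H+Z_L}.
$$

At the horizon, $b$ is continuous, and the two dispersive incoming amplitudes $g_\pm$ fix

$$
a(0^+)=\alpha_0g_++\beta_0g_-,\qquad a(0^-)=\beta_0g_++\alpha_0g_- .
$$

Here $\beta_0^2=1/(e^{2\pi\nu}-1)$ and $\alpha_0=e^{\pi\nu}\beta_0$. Solving for the outgoing amplitudes $a(L)$, $a(-L)$, $b(-L)$ in terms of $g_+$, $g_-$, $b(L)$ gives

$$
S_0=\begin{pmatrix}
t\alpha_0&t\beta_0&\bar r\,t/\bar t\\
p_-(\beta_0-\bar zr\alpha_0)&p_-(\alpha_0-\bar zr\beta_0)&p_-\bar zt\\
\bar p_-(z\beta_0-r\alpha_0)&\bar p_-(z\alpha_0-r\beta_0)&\bar p_-t
\end{pmatrix}.\tag{10}
$$

The ingredients of Eq. (10) are known: the horizon part from matched asymptotics [11–13], and the backscattering from the hydrodynamic approximation [14,15]. However, the third column enters Eq. (5) with a weight $N_v$ that can be of order $\Lambda$. We therefore need control of the errors.

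Call a family of flows *bounded* if its members share $L$, uniform bounds on each derivative of $v$, $c$ and $\ln Z$, and uniform positive lower bounds on $c$, $-v$ and $\lambda/x$ in $[-L,L]$. Appendix B proves the following estimates, uniformly on bounded families, for suitable phases of the modes.

* **(E1)** The first two columns of $\sqrt\omega\,(S-S_0)$ tend to zero, uniformly on any interval $(0,\omega_1]$.
* **(E2)** The third column of $S-S_0$ is $O(\Lambda^{-3/2})$, uniformly on any interval $[\omega_0,\omega_1]$ with $\omega_0>0$.

### D. Summary

**Result 1.** *Let $\zeta_0$ be computed from Eq. (5) with $S_0$, with $N_1=N_2=N\equiv\coth(\Omega_\Lambda/2T)$, and with $N_v=\coth(\Omega_v/2T)$. For both types of pairs,*

$$
\zeta-\zeta_0\to0\qquad(\Lambda\to\infty).\tag{11}
$$

*The convergence is uniform on bounded families, for $\omega\in[\omega_0,\omega_1]$ and for $0\le T\le\theta\,\Omega_\Lambda$, with any fixed $\theta$.*

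To prove this, note that $\sqrt\zeta$ is the smaller singular value of $M=X\,{\rm diag}(\sqrt{N_j})$. Let $M_0$ be the corresponding matrix for $\zeta_0$.

The exact $N_{1,2}$ are bounded. They differ from $N$ by $O(1/\Lambda)$, because $|\partial_\Omega\coth(\Omega/2T)|\le2T/\Omega^2$. By (E1), the first two columns of $M-M_0$ tend to zero. The exact $N_v$ is $O(\Lambda)$ and has relative error $O(\Lambda^{-2})$. By (E2), the third column of $M-M_0$ is $O(1/\Lambda)$.

Hence $\|M-M_0\|\to0$, and so $\sqrt\zeta-\sqrt{\zeta_0}\to0$. Finally, $\zeta_0$ is bounded, as one sees by testing $M_0$ on a vector orthogonal to its third column. Equation (11) follows.

## III. Domains of non-separability

As in Ref. [1], we discard frequencies much larger than $T_H$. We fix a window $W=(0,\omega_1]$, with $\omega_1/\kappa$ arbitrary. We call $T_*$ the supremum of the temperatures at which the pair is non-separable for some $\omega\in W$.

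### A. Non-separability of $uu$ pairs

#### 1. The two classes of flows

From now on, $F$ and $R$ are evaluated on $S_0$. Equation (10) gives

$$
F=\frac{|1-e^{\pi\nu}r\bar z|^2}{(1-|r|^2)(1-|z|^2)},\qquad
R=\frac{(|r|^2+|z|^2-2|rz|^2)\sinh\pi\nu}{(|r|^2+|z|^2)\cosh\pi\nu-2\,{\rm Re}(r\bar z)}.\tag{12}
$$

The numerator of $F$ contains two paths from the positive-norm dispersive mode to the partner. The first is direct. In the second, the wave leaves the horizon, is reflected back through it, and is converted inside. The second path is enhanced by $\alpha_0/\beta_0=e^{\pi\nu}$.

**Result 2.** *Assume that $Z_L\ne Z_R$, and that $r$ and $z$ have no common zero in $W$. Let $\Lambda\to\infty$.*

*(a) If $F>1$ throughout $W$, then*

$$
T_*\to\max_W\frac{\Omega_v}{\ln F}.\tag{13}
$$

*(b) If $F<1$ somewhere in $W$, then $R_*=\max_WR>1$ and*

$$
\frac{T_*}{\Omega_\Lambda}\to\left[\ln\frac{R_*+1}{R_*-1}\right]^{-1}.\tag{14}
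$$

*(c) In the marginal case $\min_WF=1$, one has $T_*/T_H\to\infty$ and $T_*/\Omega_\Lambda\to0$.*

The condition $Z_L\neq Z_R$ holds for every transonic condensate with a uniform coupling constant, since then $Z\propto\rho^{-1/2}$.

To prove the result, we first dispose of low frequencies. Equation (12) gives

$$
F(0)=\frac{(Z_L+Z_R)^2}{4Z_LZ_R}>1 .
$$

By (E1), there are $\omega_0>0$ and $F_0>1$ such that the exact ratio $|\beta_-/\beta_+|^2$ exceeds $F_0$ on $(0,\omega_0]$ for all large $\Lambda$. The co-moving frequency of the spectator is smaller than $\omega$. Equation (6) and the monotonicity of $\zeta$ then show that these frequencies are separable for $T>\omega_0/\ln F_0$. We choose $\omega_0$ so small that this bound lies below the claimed thresholds, and that the maxima in Eqs. (13) and (14) are reached in $[\omega_0,\omega_1]$. On that interval, Result 1 applies.

At fixed $T$, one has $N\to1$. By Eq. (6), the limit of $\zeta-1$ has the sign of $F-e^{\Omega_v/T}$. In case (a), this is negative somewhere if $T$ is below the right-hand side of Eq. (13). If $T$ is above it, it is positive on the whole compact interval. This proves (a). In case (c), it is negative somewhere for every $T$, so $T_*/T_H\to\infty$.

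At fixed $T/\Omega_\Lambda$, the number $N$ is fixed and $N_v\to\infty$. The limit in Eq. (7) is monotone, and $R$ is continuous because $(r,z)\neq0$. By Dini's theorem the limit is uniform, so $\min_\omega\zeta\to N/R_*$. The threshold is therefore given by $\coth(\Omega_\Lambda/2T)=R_*$. This proves (b), and also the rest of (c), where $R_*=1$.

The same argument applies to a single frequency, with the maxima omitted. It also shows that, at a frequency where $F<1$, the logarithmic negativity has a plateau:

$$
-\ln\zeta\to\ln R\qquad\text{for}\quad T_H\ll T\ll\Omega_\Lambda .\tag{15}
$$

The entanglement that survives in class (b) is thus of order one, and independent of $T$ over a parametrically wide range.

#### 2. Weak backscattering

We now derive the scaling law of Ref. [1]. Take $Z=Z_He^{2\epsilon f(x)}$, with $c$, $v$ and $f$ fixed. To first order in $\epsilon$,

$$
r=-\epsilon\int_0^Lf'e^{i\omega\tau}dx,\qquad z=-\epsilon\int_0^{-L}f'e^{i\omega\tau}dx ,
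$$

with $|A|=|r|$ and $|B|=|z|$. Let $\epsilon\to0$ and $\Lambda\to\infty$ at fixed $\epsilon^2\Lambda$ and $T/\Omega_\Lambda$.

These flows form a bounded family, and $M_0$ now stays bounded. The proof of Result 1 therefore gives the convergence of $G$ itself. With $C=\coth\pi\nu$,

$$
G= N\begin{pmatrix}C&1/\sinh\pi\nu\\1/\sinh\pi\nu&C\end{pmatrix}
+\frac{2T}{\Omega_v}\begin{pmatrix}|r|^2&\bar rz\\ r\bar z&|z|^2\end{pmatrix}+o(1).
$$

Taking the determinant of $G-1$, and writing $\vartheta=\arg(r\bar z)$, we obtain

$$
4\Delta=N^2-2NC+1+\frac{2T}{\Omega_v}\left[(NC-1)(|A|^2+|B|^2)-\frac{2N|AB|\cos\vartheta}{\sinh\pi\nu}\right]+o(1).\tag{16}
$$

At fixed $\nu$ and asymptotic velocities, Eq. (16) depends on $T/\Omega_\Lambda$, $|A|\sqrt{\Lambda/\kappa}$ and $|B|\sqrt{\Lambda/\kappa}$. These are the three composite scales of Ref. [1]. It also depends on the phase $\vartheta$, which can reverse the sign of the bracket.

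For instance, take $|A|=|B|$ and $\vartheta=0$. Then Eq. (16) is negative exactly when $N<\coth(\pi\nu/2)$. This is the threshold found in the absence of coupling, whatever the value of $|A|^2\Lambda/\kappa$.

#### 3. The dependence on the flow

If $r$ or $z$ vanishes, Eq. (12) gives $F\geq1$. Class (b) therefore requires backscattering on both sides of the horizon. Up to a small deformation, this is also sufficient.

**Result 3.** *Consider any flow such that $Z_H$ differs from both $Z_L$ and $Z_R$. There are a frequency $\omega_*$ and flows arbitrarily close to the given one, in the supremum norm, for which $F(\omega_*)<1$. They have the same $\kappa$ and the same asymptotic values, and their profiles are monotonic if the original ones are. At $\omega_*$, their threshold grows like $\Lambda$.*

We first show that $e^{\pi\nu}|rz|$ is unbounded. On each side, $\tau$ increases away from the horizon. Iterating Eq. (8) expresses $q_\pm$ as a series of ordered integrals with phases

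$$
e^{i\omega(\tau_1-\tau_2+\dots+\tau_{2j+1})},\qquad \tau_1\le\dots\le\tau_{2j+1}\le\tau(\pm L).
$$

The alternating sum never exceeds $\tau(\pm L)$. Hence $q_\pm e^{-i\omega\tau(\pm L)}$ is analytic for ${\rm Im}\,\omega<0$, continuous up to the real axis, and bounded by $\sinh\int|\gamma|dx$. By assumption it is nonzero at $\omega=0$.

A bounded analytic function in a half-plane that is not identically zero has boundary values obeying $\int\ln|q|\,d\omega/(1+\omega^2)>-\infty$ [16]. So $q_+q_-$ cannot decay exponentially as $\omega\to+\infty$. Since $|p_\pm|\le\cosh\int|\gamma|dx$, neither can $rz$. As $|rz|<1$ at $\omega=0$, there is an $\omega_*>0$ where $e^{\pi\nu}|rz|=1$.

It remains to adjust the phase. Choose a smooth map $\chi$ with $0<\chi'\le1$, equal to $x$ for $x\le\delta$ and to $x-d$ for $x\ge2\delta+d$. Compose all the profiles with $\chi$. This leaves $\kappa$ and $z$ unchanged.

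The transfer matrix of Eq. (8) across $0<\chi<2\delta$ is $1+O(\delta)$, since $\int|\gamma|dx=O(\delta)$ there. Beyond that region, the only change is a shift of $\tau$ by

$$
\Theta=\int(1-\chi')\,\tau'(\chi)\,dx ,
$$

which is of order $d/\kappa\delta$. Hence $r$ becomes $re^{i\omega\Theta}+O(\delta)$. As $d$ varies continuously over a range $O(\delta)$, the phase $\omega_*\Theta$ covers $[0,2\pi]$. We can thus make $e^{\pi\nu}r\bar z=1+O(\delta)$, so that $F(\omega_*)=O(\delta^2)$. The profiles have changed by $O(\delta)$, which completes the proof. Note that $\delta$ is fixed before $\Lambda\to\infty$: the deformation must remain smooth on the dispersive length.

As an illustration, let $Z$ vary monotonically through two steps at $x_+>0$ and $x_-<0$, with $Z_H^2=Z_LZ_R$. In the limit of steps that are narrow compared with the wavelength,

$$
r\bar z=-s^2e^{i\omega[\tau(x_+)-\tau(x_-)]},\qquad s=\frac{|Z_R-Z_H|}{Z_R+Z_H}.
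$$

If $\tau(x_+)=\tau(x_-)$, then $F=(1+s^2e^{\pi\nu})^2/(1-s^2)^2>1$ at all frequencies. If instead the difference is $\pi/\omega$, then $R=(1-s^2)\coth(\pi\nu/2)$.

For $Z_L=2Z_R$ and $\omega=T_H$, these expressions give a threshold of about $6.5\,\Omega_v$ in the first case and $1.9\,\Omega_\Lambda$ in the second. The two flows have the same Hawking spectrum and the same $|A|$ and $|B|$.

#### 4. The optimal threshold

We finally ask how large $R$ can be for a given exterior with $0<\Gamma<1$. By Eq. (12), the inequality $R\le R_0$ follows from the positivity of

$$
(R_0C-1)|r|^2-\frac{2R_0}{\sinh\pi\nu}|r||z|+(R_0C+1-2\Gamma)|z|^2 .
$$

The determinant of this quadratic form is $R_0^2-2\Gamma CR_0+2\Gamma-1$. It is negative at $R_0=1$, so its larger root exceeds one. At that root the form is positive semi-definite. Therefore

$$
R\le R_{\max}=\Gamma C+\sqrt{\Gamma^2C^2+1-2\Gamma},\qquad R_{\max}>1 .\tag{17}
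$$

Equality holds for $\vartheta=0$ and

$$
|z|^2=|r|^2\,\frac{R_{\max}C-1}{R_{\max}C+1-2\Gamma}<1 .
$$

This value of $z$ is approached as closely as desired by one narrow interior step of suitable height and position. The bound is thus optimal.

However small the grey-body factor is, some interior keeps the pair non-separable up to a temperature proportional to $\Lambda$. When $\Gamma C\gg1$, the optimal threshold is $2\Gamma\,\Omega_\Lambda T_H/\omega$ to leading order. It is lower than the threshold of an uncoupled pair only by the factor $\Gamma$.

### B. Non-separability of $uv$ pairs

Section II B applies to these pairs after exchanging the first and third rows of $S$. One finds

$$
F^{uv}=\frac{|\beta_-|^2}{|\tilde B|^2}=\frac{|1-e^{\pi\nu}r\bar z|^2}{|e^{\pi\nu}z-r|^2},\qquad
R^{uv}=\frac{|\alpha_v|^2+|B|^2}{|\alpha|^2+|\beta_+|^2}=\frac{1+|z|^2}{1-|z|^2}\tanh\pi\nu .\tag{18}
$$

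The column $(B,\alpha_v)$ never vanishes. For $Z_L\neq Z_R$, one has $F^{uv}(0)=(Z_L+Z_R)^2/(Z_L-Z_R)^2>1$. The proof of Result 2 thus carries over, with the following outcome.

* If $|z|<e^{-\pi\nu}$ throughout $W$, then $T_*$ obeys Eq. (13) with $F^{uv}$.
* If $|z|>e^{-\pi\nu}$ somewhere in $W$, then $T_*$ obeys Eq. (14) with $R^{uv}$.

The second condition means that the interior mixing creates more pairs than the horizon, $|q_-|^2>\beta_0^2$. By the analyticity argument above, every flow with $Z_L\ne Z_H$ meets it at some frequency. Moreover, $R^{uv}$ does not contain $r$. This agrees with the numerical observation of Ref. [1] that $A$ is irrelevant for these pairs.

## IV. Conclusions

We have determined from the wave equation how the threshold of non-separability behaves in the Hawking regime. Apart from a marginal case, it is either of order $T_H$ or of order $\Lambda$, with the constants of Eqs. (13) and (14). Hawking pairs belong to the second class when

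$$
|1-e^{\omega/2T_H}\,r\bar z|^2<(1-|r|^2)(1-|z|^2)
$$

at some frequency of the window.

The sizes of the couplings to the spectator therefore do not determine the domain of non-separability. Changing only their relative phase can raise the threshold by a factor of order $\Lambda/\kappa$. Suppressing the backscattering is one way to protect the entanglement. Our results give another, which is to tune a delay so that the two backscattering events cancel the noise.

Except for Sec. II B, our statements are asymptotic in $\Lambda$ and concern frequencies that stay bounded in units of $\kappa$. We have not treated the dispersive regime, subluminal dispersion or white holes.

## Appendix A: Condensates

Let $\Lambda$ be twice the atomic mass, and let $g$ be the coupling constant divided by that mass. The linearized Gross–Pitaevskii equation reads

$$
\partial_t\delta\rho+\partial_x(v\,\delta\rho+\rho\,\delta v)=0,
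$$

$$
\partial_t\delta v+\partial_x\Big[v\,\delta v+g\,\delta\rho-\Lambda^{-2}\rho^{-1}\partial_x\big(\rho\,\partial_x(\delta\rho/\rho)\big)\Big]=0 .
$$

The first equation is solved by $\delta\rho=\partial_x\phi$ and $\rho\,\delta v=-(\partial_t+v\partial_x)\phi$. In the second, we use

$$
\rho^{-1}\big(\rho(\delta\rho/\rho)'\big)'=(\delta\rho'/\rho)'-(\ln\rho)''\,\delta\rho/\rho .
$$

This gives Eq. (1) with $m=1/\rho$ and $c^2=g\rho+(\ln\rho)''/\Lambda^2$.

Our estimates are uniform on bounded families, and $r$ and $z$ depend continuously on the profiles. One may therefore set $c^2=g\rho$ in Eqs. (12)–(14). The deformation of Result 3 preserves $\rho v={\rm const}$ and a uniform $g$, and is realized by adjusting the external potential.

## Appendix B: The $S$-matrix at large $\Lambda$

We put $h=1/\Lambda$. The letter $K$ denotes constants that are uniform on a bounded family and for $0<\omega\le\omega_1$.

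### 1. First-order system

For a mode $e^{-i\omega t}\phi(x)$, define $J=h^2(m\phi'')'-m\lambda\sigma\phi'-i\omega mv\phi$ and

$$
U=\frac{J-i\omega Z\phi}{\sqrt Z},\quad V=\frac{J+i\omega Z\phi}{\sqrt Z},\quad Y=\sqrt Z\,\phi',\quad P=\frac{h^2m\phi''}{\sqrt Z}.
$$

Equation (1) reads $J'=i\omega mv\phi'+\omega^2m\phi$. It is equivalent to

$$
\begin{aligned}
U'&=\frac{i\omega}{2c}(U-V)-\gamma V-\frac{i\omega\sigma}{c}Y,&\qquad Y'&=\gamma Y+\frac{c}{h^2}P,\\
V'&=\frac{i\omega}{2c}(U-V)-\gamma U+\frac{i\omega\lambda}{c}Y,& P'&=-\gamma P+\frac{\lambda\sigma}{c}Y+\frac{\sigma U+\lambda V}{2c}.
\end{aligned}\tag{B1}
$$

For two solutions, the form

$$
j_{12}=\bar U_1U_2-\bar V_1V_2-2i\omega(\bar Y_1P_2-\bar P_1Y_2)\tag{B2}
$$

is independent of $x$, and $j_{11}/2\omega$ is the flux of norm. Setting $P=0$ in the equations for $U$, $V$ and $P$ gives $Y=-(U/\lambda+V/\sigma)/2$ and

$$
U'=i\omega U/\lambda-\gamma V,\qquad V'=-i\omega V/\sigma-\gamma U .\tag{B3}
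$$

Write $\tau=\tau_u+\tau_v$, with $\tau_u'=1/\lambda$ and $\tau_v=\int_0^xdx/\sigma$. Then Eq. (B3) is Eq. (8) for $a=e^{-i\omega\tau_u}U$ and $b=e^{i\omega\tau_v}V$. We use these phases at $x=\pm L$ to define the amplitudes of the long waves.

### 2. Away from the horizon

Let $\ell=(h^2/2\kappa c_H)^{1/3}$, and consider $\xi_0\ell\le|x|\le L$ with $\xi_0$ large. Define

$$
\hat U=U+\frac{i\omega P}{\lambda},\qquad \hat V=V-\frac{i\omega P}{\sigma},\qquad \Psi=Y+\frac12\Big(\frac{\hat U}{\lambda}+\frac{\hat V}{\sigma}\Big).
$$

By Eq. (B1), the pair $(\hat U,\hat V)$ obeys Eq. (B3) up to terms $O(|P|/x^2)$, while

$$
\Psi'=\gamma\Psi+\frac{cP}{h^2}+O\Big(\frac{|\hat U|+|\hat V|}{x^2}+\frac{|P|}{|x|^3}\Big),\qquad
P'=\frac{\lambda\sigma}{c}\Psi+\Big(\frac{2i\omega v}{\lambda\sigma}-\gamma\Big)P .
$$

Put $k=\sqrt{|\lambda\sigma|}/h$ and $w=h\sqrt{k/c}$. Let $\iota=1$ for $x>0$ and $\iota=i$ for $x<0$. The substitution

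$$
\Psi=\frac{f_++f_-}{\sqrt2\,w},\qquad P=\frac{\iota w\,(f_+-f_-)}{\sqrt2}
$$

gives, up to the remainder terms above,

$$
f_\pm'=\Big(\pm\iota k+\frac{i\omega v}{\lambda\sigma}\Big)f_\pm+\mu f_\mp ,\qquad \mu=\gamma+\frac{w'}{w}-\frac{i\omega v}{\lambda\sigma}.
$$

Here $\mu=O(1/|x|)$ and $\mu'=O(1/x^2)$. The near-identity change $g_\pm=f_\pm\pm\mu f_\mp/2\iota k$ removes the last term, leaving an error $O(h|x|^{-5/2})$.

Since $w$ is of order $h^{1/2}|x|^{1/4}$, the vector $\Xi=(\hat U,\hat V,g_+,g_-)$ obeys

$$
\Xi'=(D+E)\,\Xi,\qquad |E|\le K\ell^{3/4}|x|^{-7/4},\qquad \int|E|\,dx\le K\xi_0^{-3/4}.\tag{B4}
$$

The matrix $D$ acts as Eq. (B3) on $(\hat U,\hat V)$, and as $\pm\iota k+i\omega v/\lambda\sigma$ on $g_\pm$.

For $|x|\ge L$, the exact solutions are exponentials. Two have wave numbers $\omega/\lambda+O(\omega^3h^2)$ and $-\omega/\sigma+O(\omega^3h^2)$. Their vectors $(U,V,Y,P)$ differ from the non-dispersive ones by a relative $O(h^2)$. The other two have exponents $\pm\iota k+O(1)$.

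Substitution shows that these four waves lie along the coordinate axes of $\Xi$, up to $O(h^{1/2})$. By Eq. (B2), the normalized amplitudes of the propagating ones are $\hat U/\sqrt{2\omega}$, $\hat V/\sqrt{2\omega}$ and, on the left, $g_\pm$. The last two are the incoming modes of positive and negative norm.

Solutions bounded as $x\to+\infty$ form a three-dimensional space. They satisfy $|g_+(L)|\le Kh^{1/2}|\Xi(L)|$. Write Eq. (B4) in integral form, integrating $g_+$ from $L$ downwards when $x>0$, and every other component away from the horizon. All the propagators of $D$ that appear are bounded. On each side, therefore,

$$
\sup|\Xi|\le K|\Xi(\pm\xi_0\ell)|+K(\xi_0^{-3/4}+h^{1/2})\sup|\Xi| .
$$

For large $\xi_0$ and small $h$, this yields

$$
\sup|\Xi|\le K|\Xi(\pm\xi_0\ell)| .\tag{B5}
$$

It follows that $(\hat U,\hat V)$ on both sides, and $g_\pm$ on the left, evolve according to $D$ up to an error $K\xi_0^{-3/4}|\Xi(\pm\xi_0\ell)|$.

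### 3. Near the horizon

Set $x=\ell\xi$, $y=2\kappa\ell Y$ and $\varpi=P/\ell$. On bounded intervals of $\xi$, the coefficients of Eq. (B1) converge to those of

$$
\partial_\xi V=0,\qquad \partial_\xi U=-i\nu y,\qquad \partial_\xi y=\varpi,\qquad \partial_\xi\varpi=\xi y+U .\tag{B6}
$$

Thus $\partial_\xi^3y=\xi\partial_\xi y+(1-i\nu)y$. This is solved by Laplace integrals, as in Refs. [11,12]. One solution, $\int_0^\infty s^{-i\nu}e^{s\xi-s^3/3}ds$, grows exponentially as $\xi\to+\infty$. The other two are

$$
y_\pm=\int_0^\infty s^{-i\nu}e^{\pm i(s\xi+s^3/3)}\,ds ,
$$

with the contour rotated by $\pm\pi/6$.

As $|\xi|\to\infty$, the endpoint contributes $\Gamma_{\rm E}(1-i\nu)(\mp i\xi)^{i\nu-1}$, where $\Gamma_{\rm E}$ is Euler's function. For $\xi<0$, the stationary point adds a wave of modulus $\sqrt\pi|\xi|^{-1/4}$ and local wave number $\pm|\xi|^{1/2}$. In terms of $\Xi$, the solution $y_\pm$ therefore has

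$$
\hat U=\mp i\,\Gamma_{\rm E}(1-i\nu)\,e^{\pm\pi\nu\,{\rm sgn}(\xi)/2}\,|\xi|^{i\nu}+o(1),\tag{B7}
$$

together with $|g_\pm|^2\to\pi/\kappa$ and $g_\mp\to0$ as $\xi\to-\infty$. These limits also hold at $\nu=0$.

Since $|\Gamma_{\rm E}(1-i\nu)|^2=\pi\nu/\sinh\pi\nu$, the ratio $|\hat U|^2/(2\omega|g_\pm|^2)$ tends to $\alpha_0^2$ on one side and to $\beta_0^2$ on the other. The phase of $\hat U|\xi|^{-i\nu}$ is the same on both sides. This is the connection rule of Sec. II C.

### 4. Proof of (E1)

Take any sequence of flows in the family, of frequencies in $(0,\omega_1]$, and of values $h\to0$. After extracting a subsequence, the flows and the frequencies converge. The limiting frequency may be zero.

For each $h$, choose a basis of the bounded solutions that is orthonormal in the data $(U,V,y,\varpi)$ at $\xi=0$. Along a further subsequence, these solutions converge locally in $\xi$ to three independent solutions of Eq. (B6). By Eq. (B5), none contains the growing solution. They therefore span $y_+$, $y_-$ and the solution $V=1$. Taking linear combinations, we obtain exact bounded solutions converging to each of these three.

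Evaluate them at $x=\pm\xi_0\ell$, and propagate them to $\pm L$ with Eq. (B4). Let $h\to0$, and then $\xi_0\to\infty$. The long-wave amplitudes become those given by Eq. (8), with data at $0^\pm$ read from Eq. (B7) and from the value of $V$. The only extra factor is the phase $\ell^{-i\nu}$. It is common to both sides, and is absorbed, like the phases of $g_\pm$, in the dispersive incoming modes.

In the limit, the incoming amplitudes $g_+$, $g_-$ and $b(L)$ of the three solutions form a triangular matrix whose diagonal is bounded away from zero. Inverting it gives

$$
(S-S_0)\,{\rm diag}(\sqrt\omega,\sqrt\omega,1)\to0 .
$$

Every sequence has a subsequence with this property, so the convergence is uniform. This proves (E1).

### 5. Proof of (E2)

Now let $\omega\ge\omega_0$. Let $(U_0,V_0)$ be the solution of Eq. (B3) with $a(0^\pm)=0$, with $b$ continuous, and with unit incoming amplitude. Its outgoing amplitudes form the third column $\mathbf c$ of $S_0$. It satisfies

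$$
U_0(x)=-x\int_0^1e^{i\omega[\tau_u(x)-\tau_u(sx)]}\,(\gamma V_0)(sx)\,ds .
$$

The exponential is $s^{-i\nu}$ times a smooth function of $(x,s)$. Hence $U_0/x$ is as smooth as $V_0$. By Eq. (B3), $V_0$ has one more derivative than $U_0$. By induction, $U_0/\lambda$ and $V_0$ are smooth across the horizon, with uniform bounds.

Define

$$
Y_0=-\tfrac12(U_0/\lambda+V_0/\sigma),\qquad P_0=h^2(Y_0'-\gamma Y_0)/c .
$$

The vector $(U_0,V_0,Y_0,P_0)$ solves Eq. (B1) exactly, except for a residual $P_0'+\gamma P_0=O(h^2)$ in the equation for $P$. Its pairing (B2) with any exact solution therefore obeys $|j'|\le Kh^2|Y|$.

Take the exact solution to be a normalized incoming mode. By the previous subsection, its data at $\xi=0$ are bounded. At fixed $\xi_0$, we then have $|Y|\le K/\ell$ for $|x|\le\xi_0\ell$. Elsewhere, Eq. (B5) gives

$$
|Y|\le K\big(h^{-1/2}|x|^{-1/4}+|x|^{-1}\big).
$$

Thus $\int_{-L}^L|Y|\,dx\le Kh^{-1/2}$, and $j(L)-j(-L)=O(h^{3/2})$.

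At $x=\pm L$, the trial vector differs by $O(h^2)$ from the superposition of exact long waves with the same amplitudes. The components of the exact mode are at most $O(h^{-1/2})$ there. Long waves are $j$-orthogonal to each other and to the dispersive and evanescent waves. Equating the pairings at the two ends gives

$$
\mathbf c^\dagger\eta S=(0,0,1)+O(h^{3/2}).
$$

Since $S$ is bounded and $S\eta S^\dagger=\eta$, the third column of $S$ equals $\mathbf c+O(h^{3/2})$. This proves (E2).
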